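\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\str}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{\mathbf{dim}}

\begin{document}

\title[The cluster multiplication theorem]{The cluster multiplication theorem for acyclic quivers, one extension at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20, 13F60; Secondary 16G70}
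\keywords{Caldero--Chapoton map, quiver Grassmannian, Auslander--Reiten formula}

\begin{abstract}
Xiao and Xu, and then Xu by a second method, proved the cluster multiplication theorem for all acyclic quivers. We give a short proof. We establish an identity for a single extension, and the theorem is the integral of this identity over the projective space of extensions. The only tools are textbook Auslander--Reiten theory and Fubini's theorem for the Euler characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster algebra of a quiver $Q$, defined by Fomin and Zelevinsky \cite{FZ}, is generated by rational functions that are produced recursively. For acyclic $Q$ the recursion is modelled by the cluster category of \cite{BMRRT}. The two are linked by the Caldero--Chapoton map \cite{CC}, which attaches a Laurent polynomial $X_M$ to each object $M$. Under this map an almost split sequence $0\to\tau M\to L\to M\to0$ becomes the relation
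\begin{equation}\label{eq:CC}
X_MX_{\tau M}=X_L+1 .
\end{equation}

For Dynkin quivers, Caldero and Keller \cite{CK} expanded $X_MX_N$ in terms of the extensions between $M$ and $N$. Hubery \cite{Hubery} treated affine quivers, and Xiao and Xu \cite{XX} all acyclic quivers, in both cases through Green's formula. Xu \cite{Xu} then found a proof without Green's formula. The first part of his theorem can be written as
\begin{equation}\label{eq:int}
\dim\Ext^1(M,N)\,X_MX_N=\int_{\PP\Ext^1(M,N)}X_{L_\eps}
+\int_{\PP\Hom(N,\tau M)}X_{U_g}X_{V_g}\,x^{\dv\soc I_g}.
\end{equation}
Here $M$ has no projective summand and the integrals are taken with respect to the Euler characteristic. The module $L_\eps$ is the middle term of $\eps$, and
\begin{equation}\label{eq:VUI}
V_g=\ker g,\qquad U_g=\tau^{-1}\coker g,\qquad \coker g\cong\tau U_g\oplus I_g
\end{equation}
with $I_g$ injective. The second part expands the product of $X_M$ with a monomial in the initial variables.

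Palu \cite{Palu} extended the theorem to $2$-Calabi--Yau categories, and Keller, Plamondon and Qin \cite{KPQ} refined his formula to subspaces of $\Ext^1$. Quantum versions were obtained with Hall algebras in \cite{CDZ} and with sheaves on stacks in \cite{SXX}. For $\dim\Ext^1(M,N)=1$ there is a direct geometric proof by Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}.

We give here a short proof of both parts of \cite[Theorem 4.1]{Xu}. Write $\eps\cdot g$ for the Auslander--Reiten pairing. We show that each single extension $\eps$ satisfies
\begin{equation}\label{eq:one}
X_MX_N=X_{L_\eps}+\int_{\{g\,:\,\eps\cdot g=1\}}X_{U_g}X_{V_g}\,x^{\dv\soc I_g},
\end{equation}
and we obtain \eqref{eq:int} by integrating over $\eps$. The reason for \eqref{eq:one} is an alternative. Let $g^\flat:\tau^{-1}N\to M$ be the morphism adjoint to $g$. For submodules $A\subseteq N$ and $B\subseteq M$, exactly one of the sets
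\[
\{W\subseteq L_\eps: W\cap N=A,\ W\text{ has image }B\},\qquad
\{g:\eps\cdot g=1,\ A\subseteq\ker g,\ \im g^\flat\subseteq B\}
\]
is nonempty, and that one is an affine space.

The proof is simpler than the earlier proofs of the general case in three respects. First, no module has to vary algebraically. In \cite{Xu}, kernels, cokernels and $\tau$ are realized as piecewise morphisms of representation varieties, and \cite{Palu,KPQ} depend on the constructibility of cones. Here each character in \eqref{eq:one} is an integral over a subset of one fixed product of Grassmannians, and constructibility is a by-product. Second, neither Green's formula nor the high order associativity of \cite{Xu} is needed. Since $U_g\cong\coker g^\flat$, the submodules of $U_g$ are just the submodules of $M$ containing $\im g^\flat$. Third, one proposition of linear algebra yields both parts of the theorem and also \eqref{eq:CC}.

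Several ingredients are borrowed. Lemma~\ref{lem:ext} goes back to \cite{CC} and appears in this form in \cite[Section 3]{CEFR}. When $\dim\Ext^1(M,N)=1$, the submodules $\ker g$ and $\im g^\flat$ are those used in \cite{CEFR}. Matching the two terms by orthogonality is the idea of \cite{CK,GLS,Xu}, and the subspaces $Z_{A,B}$ below also occur in \cite{SXX}. Counting pairs with $\eps\cdot g\neq0$ in two ways is a step in \cite{Palu}. Finally, \eqref{eq:one} is the counterpart for modules of the formula of \cite{KPQ} for a one-dimensional subspace, which is derived there by reworking Palu's proof. Our contribution is to prove \eqref{eq:one} directly, using $g^\flat$ for all $g$ at once, and to deduce the theorem from it.

Section~\ref{sec:prelim} states the standard facts that we use. Section~\ref{sec:sub} writes the characters as integrals over submodules, and Section~\ref{sec:alt} contains the linear algebra. In Section~\ref{sec:main} we state and prove the theorem, recover \eqref{eq:CC}, and work out an example for the Kronecker quiver.

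\section{Preliminaries}\label{sec:prelim}

Let $Q$ be an acyclic quiver with vertices $1,\dots,n$. Modules are finite-dimensional $\CC Q$-modules, $S_i$ is the simple module at $i$, and $D=\Hom_\CC(-,\CC)$.

\subsection{Euler characteristics and integration}
Let $\chi$ be the compactly supported Euler characteristic, extended additively to constructible subsets of complex varieties. An affine space has $\chi=1$, and $\chi(\PP E)=\dim E$ for a vector space $E$, where $\PP0=\emptyset$. A function $\varphi$ from a variety $Y$ to $\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ is \emph{constructible} if it takes finitely many values, each on a constructible set. For a constructible subset $C\subseteq Y$ put $\int_C\varphi=\sum_r\chi(C\cap\varphi^{-1}(r))\,r$.

\begin{theorem}[Fubini's theorem; \cite{Mac}, {\cite[Section 4.1]{Dimca}}]\label{thm:fubini}
Let $p:Y\to Y'$ be a morphism and $\varphi$ a constructible function on $Y$. Then $y'\mapsto\int_{p^{-1}(y')}\varphi$ is constructible, and its integral over $Y'$ is $\int_Y\varphi$.
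\end{theorem}

By additivity, it suffices that $p$ be a morphism on each piece of a finite locally closed partition of $Y$. In particular, bijective morphisms preserve $\chi$, and an integral over a subvariety of a product can be computed in either order.

\subsection{The Caldero--Chapoton map}
The Euler form $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ is bilinear in the dimension vectors $\dv M$ and $\dv N$. Hence the monomials
\[
\lambda(M)=\prod_ix_i^{\langle M,S_i\rangle},\qquad \rho(M)=\prod_ix_i^{\langle S_i,M\rangle}
\]
are multiplicative on short exact sequences. For $P$ projective and $I$ injective we have $\lambda(P)=x^{\dv\tp P}$ and $\rho(I)=x^{\dv\soc I}$.

Let $\Gr(M)=\bigsqcup_\be\Gr_\be(M)$ be the projective variety of submodules of $M$, decomposed according to the dimension vector $\be$. The Caldero--Chapoton map is given on modules by
\[
X_M=\int_{\Gr(M)}w_M,\qquad\text{where}\quad w_M(A)=\lambda(A)^{-1}\rho(M/A)^{-1}.
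\]
Note that $w_M$ is constant on each $\Gr_\be(M)$.

\subsection{The AR-translation}
Let $\tau=D\Ext^1(-,\CC Q)$ and $\tau^{-1}=\Ext^1(D\CC Q,-)$. We use three textbook facts about the hereditary algebra $\CC Q$; see \cite[Chapter IV]{ARS} and \cite[III.2, IV.2, VII.1]{ASS}.

\begin{itemize}
\item[(A)] There are linear isomorphisms, natural in $M$ and $N$,
\[
D\Ext^1(M,N)\cong\Hom(N,\tau M)\cong\Hom(\tau^{-1}N,M).
\]
We write $\eps\cdot g$ for the pairing given by the first one and $g\mapsto g^\flat$ for the second. So $\tau^{-1}$ is left adjoint to $\tau$. Hence $\tau^{-1}$ preserves cokernels and $\tau$ preserves monomorphisms.

\item[(B)] The functor $\tau$ kills projectives and $\tau^{-1}$ kills injectives. They restrict to quasi-inverse equivalences between the modules without projective summands and the modules without injective summands. So the counit $\tau^{-1}\tau M\to M$ is invertible if $M$ has no projective summand, and every module $C$ is isomorphic to $\tau\tau^{-1}C\oplus I$ with $I$ injective.

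\item[(C)] If $P$ is projective, then $I=D\Hom(P,\CC Q)$ is injective, and $D\Hom(P,M)\cong\Hom(M,I)$ naturally in $M$. In particular $\lambda(P)=\rho(I)$.
\end{itemize}

If $M$ has no projective summand, (A) and (B) give $\Hom(S_i,\tau M)\cong D\Ext^1(M,S_i)$ and $D\Ext^1(S_i,\tau M)\cong\Hom(M,S_i)$. Therefore
\begin{equation}\label{eq:tau}
\rho(\tau M)=\lambda(M)^{-1}.
\end{equation}

\section{Submodules attached to extensions, kernels and cokernels}\label{sec:sub}

Fix modules $M$ and $N$. For $(A,B)\in\Gr(N)\times\Gr(M)$ put $w(A,B)=w_N(A)w_M(B)$, so that the total integral of $w$ is $X_MX_N$. Let
\[
\res_{A,B}:\Ext^1(M,N)\longrightarrow\Ext^1(B,N/A)
\]
be the map induced by the inclusion $\iota:B\to M$ and the projection $p:N\to N/A$.

\subsection{Extensions}
\begin{lemma}\label{lem:ext}
Let $\eps$ be the class of $0\to N\to L\xrightarrow{\pi}M\to0$. Then
\[
\chi(\Gr_\be(L))=\chi\{(A,B):\dv A+\dv B=\be,\ \res_{A,B}\eps=0\}
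\]
for all $\be$, and $X_L$ is the integral of $w$ over $\{(A,B):\res_{A,B}\eps=0\}$.
\end{lemma}

\begin{proof}
Send $W\in\Gr_\be(L)$ to $(A,B)=(W\cap N,\pi W)$. This is a morphism on each locus where $\dv(W\cap N)$ is constant. We have $\dv A+\dv B=\be$, and hence $w_L(W)=w(A,B)$. A submodule $W$ lies over $(A,B)$ exactly when $A\subseteq W\subseteq\pi^{-1}(B)$ and $W/A$ is the image of a splitting of
\[
0\to N/A\to\pi^{-1}(B)/A\to B\to0 .
\]
This sequence has class $\res_{A,B}\eps$. If the class is nonzero, the fibre is empty. If it is zero, the splittings form an affine space under $\Hom(B,N/A)$, and this space maps to the fibre by a bijective morphism. Now apply Theorem~\ref{thm:fubini}.
\end{proof}

The case $\eps=0$ gives $X_{M\oplus N}=X_MX_N$. So our $X_M$ agrees with the one defined on indecomposables and extended multiplicatively, as in \cite{Xu}.

\subsection{Kernels and cokernels}
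Let $K$ be a submodule of $M$. We have $w_M(A)=w_K(A)\rho(M/K)^{-1}$ for $A\subseteq K$, and $w_M(B)=w_{M/K}(B/K)\lambda(K)^{-1}$ for $B\supseteq K$. Hence
\begin{equation}\label{eq:subquot}
\int_{A\subseteq K}w_M(A)=\frac{X_K}{\rho(M/K)},\qquad
\int_{B\supseteq K}w_M(B)=\frac{X_{M/K}}{\lambda(K)}.
\end{equation}
We apply this to the conditions defining the subspace
\[
Z_{A,B}=\{g\in\Hom(N,\tau M):A\subseteq\ker g,\ \im g^\flat\subseteq B\}.
\]

\begin{lemma}\label{lem:hom}
\textup{(a)} The annihilator of $Z_{A,B}$ in $\Ext^1(M,N)$ is $\ker\res_{A,B}$.

\textup{(b)} Suppose that $M$ has no projective summand. Let $g:N\to\tau M$, and define $V_g,U_g,I_g$ by \eqref{eq:VUI}. Then $U_g\cong\coker g^\flat$ and
\[
\int_{\{(A,B)\,:\,g\in Z_{A,B}\}}w=X_{U_g}X_{V_g}\,\rho(I_g).
\]
\end{lemma}

\begin{proof}
(a) By (A), the transpose of $\res_{A,B}$ sends $k\in\Hom(N/A,\tau B)$ to $\tau(\iota)\,k\,p$. It suffices to show that its image is $Z_{A,B}$. By adjunction, $g$ factors through $\tau(\iota)$ if and only if $g^\flat$ factors through $\iota$, that is, $\im g^\flat\subseteq B$. Since $\tau(\iota)$ is injective, the resulting map $N\to\tau B$ has the same kernel as $g$. So it factors through $p$ if and only if $A\subseteq\ker g$.

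(b) The morphism $g^\flat$ is $\tau^{-1}(g)$ followed by the counit, which is invertible. As $\tau^{-1}$ preserves cokernels, $\coker g^\flat\cong U_g$. By \eqref{eq:subquot}, the integral equals $X_{V_g}X_{U_g}\,\rho(\im g)^{-1}\lambda(\im g^\flat)^{-1}$. Neither $M$ nor $U_g$ has a projective summand, so \eqref{eq:tau} gives
\begin{equation}\label{eq:I}
\rho(\im g)\,\rho(I_g)=\frac{\rho(\tau M)}{\rho(\tau U_g)}=\frac{\lambda(U_g)}{\lambda(M)}=\lambda(\im g^\flat)^{-1}.
\end{equation}
The formula follows.
\end{proof}

\section{The linear alternative}\label{sec:alt}

Let $E$ be a finite-dimensional vector space, $Y$ a variety and $w$ a constructible function on $Y$. Let $(Z_y)_{y\in Y}$ be linear subspaces of $DE$ such that $Z=\{(g,y):g\in Z_y\}$ is closed in $DE\times Y$. Their dimension may depend on $y$. For $\eps\in E$ and $g\in DE$ put
\[
\Phi(\eps)=\int_{\{y\,:\,\eps\in Z_y^\perp\}}w,\qquad \Psi(g)=\int_{\{y\,:\,g\in Z_y\}}w .
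\]

\begin{proposition}\label{prop:alt}
\textup{(a)} For every $\eps\in E$ we have $\int_Yw=\Phi(\eps)+\int_{\{g\,:\,\eps\cdot g=1\}}\Psi$.

\textup{(b)} The functions $\Phi$ and $\Psi$ induce constructible functions on $\PP E$ and $\PP DE$, and
\[
\dim E\int_Yw=\int_{\PP E}\Phi+\int_{\PP DE}\Psi .
\]
\end{proposition}

\begin{proof}
(a) The set $\{g\in Z_y:\eps\cdot g=1\}$ is empty if $\eps\in Z_y^\perp$, and is an affine space otherwise. By Theorem~\ref{thm:fubini}, the set $\{y:\eps\in Z_y^\perp\}$ is therefore constructible. Integrate $w$ over $\{(g,y)\in Z:\eps\cdot g=1\}$. One order of integration gives $\int_Yw-\Phi(\eps)$, and the other gives $\int_{\eps\cdot g=1}\Psi$.

(b) Both functions are invariant under scaling, and $\Psi$ is constructible on $\PP DE$ by Theorem~\ref{thm:fubini}. Integrate $\Psi$ over the open subset $\eps\cdot g\ne0$ of $\PP E\times\PP DE$. The fibre over $[g]$ is an affine space, so the result is $\int_{\PP DE}\Psi$. The fibre over $[\eps]$ is isomorphic to the hyperplane $\eps\cdot g=1$, so by (a) it contributes $\int_Yw-\Phi(\eps)$. Hence $\Phi$ is constructible, and the result is also $\dim E\int_Yw-\int_{\PP E}\Phi$.
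\end{proof}

\section{Main theorem and proof}\label{sec:main}

\subsection{The main theorem}
We state the theorem with the partitions used in \cite{Xu}. Let $\str{M}$ be the class of modules $M'$ with $\dv M'=\dv M$ and $\chi(\Gr_\be(M'))=\chi(\Gr_\be(M))$ for all $\be$. Clearly $X_M$ depends only on $\str M$. Put
\begin{align*}
\Ext^1(M,N)_{\str L}&=\{\eps:L_\eps\in\str L\},\\
\Hom(N,\tau M)_{\str V\oplus\str U\oplus I[-1]}&=\{g:V_g\in\str V,\ U_g\in\str U,\ I_g\cong I\},\\
\Hom(M,I)_{\str V\oplus I'[-1]}&=\{h:\ker h\in\str V,\ \coker h\cong I'\},\\
\Hom(P,M)_{P'[1]\oplus\str U}&=\{f:\ker f\cong P',\ \coker f\in\str U\}.
\end{align*}
The prefix $\PP$ denotes the image of the nonzero elements in projective space. Sums run over the classes $\str L,\str U,\str V$ and over isomorphism classes of injective modules $I,I'$ and projective modules $P'$, as indicated.

\begin{theorem}\label{thm:main}
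Let $Q$ be an acyclic quiver.

\noindent\textup{(1)} Let $M$ and $N$ be modules, where $M$ has no projective summand. Then
\begin{multline*}
\dim\Ext^1(M,N)\,X_MX_N=\sum_{\str L}\chi\bigl(\PP\Ext^1(M,N)_{\str L}\bigr)X_L\\
+\sum_{\str V,\str U,I}\chi\bigl(\PP\Hom(N,\tau M)_{\str V\oplus\str U\oplus I[-1]}\bigr)X_UX_V\,x^{\dv\soc I}.
\end{multline*}

\noindent\textup{(2)} Let $M$ be a module, $P$ a projective module and $I=D\Hom(P,\CC Q)$. Then
\begin{multline*}
\dim\Hom(P,M)\,X_M\,x^{\dv\tp P}=\sum_{\str V,I'}\chi\bigl(\PP\Hom(M,I)_{\str V\oplus I'[-1]}\bigr)X_V\,x^{\dv\soc I'}\\
+\sum_{P',\str U}\chi\bigl(\PP\Hom(P,M)_{P'[1]\oplus\str U}\bigr)X_U\,x^{\dv\tp P'}.
\end{multline*}
In each sum the sets are constructible, and only finitely many are nonempty.
\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{prop:alt} to $E=\Ext^1(M,N)$ and $Y=\Gr(N)\times\Gr(M)$, with $w$ and $Z_{A,B}$ as in Section~\ref{sec:sub}. The set $Z$ is closed because $g\mapsto g^\flat$ is linear. Lemmas~\ref{lem:ext} and~\ref{lem:hom} give
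\[
\Phi(\eps)=X_{L_\eps},\qquad\Psi(g)=X_{U_g}X_{V_g}\,\rho(I_g).
\]
So the two parts of the proposition are \eqref{eq:one} and \eqref{eq:int}. Collecting equal terms in \eqref{eq:int} gives (1).

(2) Apply the proposition to $E=\Hom(P,M)$, whose dual is $\Hom(M,I)$ by (C). Take $Y=\Gr(M)$, $w=\lambda(P)w_M=\rho(I)w_M$ and $Z_A=\{h:A\subseteq\ker h\}$. The subspace $Z_A$ is the image of the transpose of $\Hom(P,M)\to\Hom(P,M/A)$, so $Z_A^\perp=\{f:\im f\subseteq A\}$. By \eqref{eq:subquot},
\begin{align*}
\Phi(f)&=\lambda(P)\lambda(\im f)^{-1}X_{\coker f}=\lambda(\ker f)\,X_{\coker f},\\
\Psi(h)&=\rho(I)\rho(\im h)^{-1}X_{\ker h}=\rho(\coker h)\,X_{\ker h}.
\end{align*}
Since $\CC Q$ is hereditary, $\ker f$ is projective and $\coker h$ is injective. Collecting equal terms in Proposition~\ref{prop:alt}(b) gives (2).

It remains to prove the last assertion, which justifies collecting terms. In the proof of (1), replace $w$ by the characteristic function of $\dv A+\dv B=\be$. By Lemma~\ref{lem:ext}, $\Phi(\eps)$ becomes $\chi(\Gr_\be(L_\eps))$, so this function on $\PP E$ is constructible. Next let $u$ vary in the projectivization of any space $\Hom(M',M'')$. The vector $\dv\im u$ is a constructible function of $u$, being given by ranks. By Theorem~\ref{thm:fubini}, so are
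\[
\chi\{A\in\Gr_\be(M'):A\subseteq\ker u\}\quad\text{and}\quad\chi\{B\in\Gr_\be(M''):B\supseteq\im u\}.
\]
These finitely many functions determine $\str{\ker u}$ and $\str{\coker u}$. We apply this to $u=f,h,g,g^\flat$. Finally, the modules $\ker f$, $\coker h$ and $I_g$ are determined by the monomials $\lambda(\ker f)$, $\rho(\coker h)$ and $\rho(I_g)$. These depend only on ranks, the last one by \eqref{eq:I}.
\end{proof}

Formula \eqref{eq:one} also contains the relation of Caldero and Chapoton.

\begin{proposition}\label{prop:AR}
If $0\to\tau M\to L\to M\to0$ is almost split, then $X_MX_{\tau M}=X_L+1$.
\end{proposition}

\begin{proof}
Let $\eps\neq0$ be the class of the sequence. If an endomorphism $g$ of $\tau M$ is not invertible, then the pushout $g_*\eps$ vanishes, and so $\eps\cdot g=(g_*\eps)\cdot\mathrm{id}=0$. Thus the affine space $\eps\cdot g=1$ consists of automorphisms, and the integrand in \eqref{eq:one} equals $1$ on it.
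\end{proof}

\subsection{An example}
Let $Q$ be the Kronecker quiver and fix a tube of regular modules. It is equivalent to the category of finite-dimensional nilpotent $\CC[t]$-modules, and $\tau$ fixes its objects up to isomorphism. Let $u_m$ correspond to $\CC[t]/(t^m)$, and put $r_m=X_{u_m}$.

Take $M=N=u_2$, so that $\Hom(N,\tau M)\cong\CC[t]/(t^2)$. The integrand in \eqref{eq:one} is $1$ at the units and $r_1^2$ at the nonzero multiples of $t$. One point of the line $\PP\Ext^1(M,N)$ is the almost split class, with middle term $u_1\oplus u_3$. It gives
\[
r_2^2=r_1r_3+1.
\]
Any other point $[\eps]$ has middle term $u_4$ and satisfies $\eps\cdot t\ne0$. The affine line $\eps\cdot g=1$ then contains exactly one multiple of $t$, and the rest of it has Euler characteristic $0$. Hence
\[
r_2^2=r_4+r_1^2.
\]
The almost split point and its complement both have Euler characteristic $1$. So Theorem~\ref{thm:main}(1) is the sum of these two identities, namely $2r_2^2=r_4+r_1r_3+r_1^2+1$, as computed in \cite[Section 4.2]{Xu}.

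\begin{thebibliography}{99}

\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras}, Vol.~1, Cambridge Univ. Press, 2006.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem{CC} P. Caldero and F. Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. \textbf{81} (2006), 595--616.

\bibitem{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras}, Invent. Math. \textbf{172} (2008), 169--211.

\bibitem{CEFR} G. Cerulli Irelli, F. Esposito, H. Franzen and M. Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. \textbf{379} (2021); arXiv:1804.07736.

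\bibitem{CDZ} X. Chen, M. Ding and H. Zhang, \emph{The cluster multiplication theorem for acyclic quantum cluster algebras}, arXiv:2108.03558.

\bibitem{Dimca} A. Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras II: A multiplication formula}, Compos. Math. \textbf{143} (2007), 1313--1334.

\bibitem{Hubery} A. Hubery, \emph{Acyclic cluster algebras via Ringel--Hall algebras}, preprint.

\bibitem{KPQ} B. Keller, P.-G. Plamondon and F. Qin, \emph{A refined multiplication formula for cluster characters}, arXiv:2301.01059.

\bibitem{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. \textbf{100} (1974), 423--432.

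\bibitem{Palu} Y. Palu, \emph{Cluster characters II: A multiplication formula}, Proc. Lond. Math. Soc. \textbf{104} (2012), 57--78.

\bibitem{SXX} C. Shen, J. Xiao and F. Xu, \emph{A geometric realization of quantum cluster characters and multiplication formula}, arXiv:2611.36913.

\bibitem{XX} J. Xiao and F. Xu, \emph{Green's formula with $\CC^*$-action and Caldero--Keller's formula for cluster algebras}, arXiv:0707.1175.

\bibitem{Xu} F. Xu, \emph{On the cluster multiplication theorem for acyclic cluster algebras}, Trans. Amer. Math. Soc. \textbf{362} (2010), 753--776; arXiv:0711.3255.

\end{thebibliography}

\end{document}
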